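\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\um}{u^{max}}
\DeclareMathOperator{\tv}{TV}

\begin{document}

\title[On the compactness of flux traces at a junction]
{On the compactness of flux traces for conservation law models at a junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35F21, 49J20, 90B20}
\keywords{Conservation laws, networks, flux traces, Lax--Hopf formula.}

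\begin{abstract}
We give a short, self-contained proof of the theorem of Ancona, Cesaroni,
Coclite and Garavello on the $\LL^1$ compactness of the flux traces generated
by inflow and distribution controls at a junction. The admissible controls are
described by explicit inequalities on the cumulative fluxes, so compactness at
the node is Helly's theorem. At the other points of the arcs it follows because
limits of minimizers in the Lax--Hopf formula are minimizers. The flux function
is only assumed to be $\mathbf{C}^1$ and strictly concave, and the initial data
to be bounded. No well-posedness theory for conservation laws is used.
\end{abstract}

\maketitle

\section{Introduction}

The standard macroscopic description of traffic on a road, due to Lighthill,
Whitham and Richards \cite{LW,Ri}, is the conservation law
\begin{equation}\label{cl}
  \pt u+\px f(u)=0 ,
\end{equation}
where the density $u$ ranges in $\Omega=[0,\um]$ and $f$ is concave. Where
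several roads meet, \eqref{cl} does not determine how many vehicles cross the
node. One may fix this by a junction rule \cite{CGP,HR}, or one may leave the
choice to a controller. This note concerns the compactness theorem on which
the second point of view rests.

\subsection*{Setting of the problem}
Let a node at $x=0$ have incoming arcs $I_i=(-\infty,0)$,
$i\in\mathcal I=\{1,\dots,m\}$, and outgoing arcs $I_j=(0,+\infty)$,
$j\in\mathcal O=\{m+1,\dots,m+n\}$. On each arc $I_\ell$ the density $u_\ell$
is an entropy solution of \eqref{cl} on $[0,T]$ with a fixed initial datum
$\overline u_\ell$. The controls are the inflows
$\gamma=(\gamma_i)_{i\in\mathcal I}$ and a distribution matrix $A=(a_{ji})$
with
\begin{equation}\label{markov}
  a_{ji}(t)\ge0,\qquad \sum_{j\in\mathcal O}a_{ji}(t)=1 .
\end{equation}
They prescribe the fluxes at the node:
\begin{equation}\label{node}
  f(u_\ell(t,0))=g_\ell(t)\ \text{ for a.e. }t,\qquad\text{where}\quad
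  g_i\doteq\gamma_i,\quad g_j\doteq\sum_{i\in\mathcal I}a_{ji}\gamma_i .
\end{equation}
A pair $(A,\gamma)$ is admissible if solutions satisfying \eqref{node} exist.
Consider the admissible pairs whose entries have total variation at most $M$.
Ancona, Cesaroni, Coclite and Garavello \cite[Theorem~3.1]{ACCG} showed that
their inflows form a compact subset of $\LL^1$, and so do the fluxes
$f(u_j(\cdot,x_j))$ observed at fixed points of the outgoing arcs. Their
existence theorems for optimal controls are consequences of this result.

\subsection*{Review of the literature}
Our tool is the variational formula of Hopf \cite{Ho} and Lax \cite{La}.
Versions on a half-line were obtained by LeFloch \cite{LF} and by Joseph and
Veerappa Gowda \cite{JG}, and the formula entered traffic theory through the
cumulative counts of Newell \cite{Ne} and Daganzo \cite{Dag}. That Dirichlet
data for a convex Hamilton--Jacobi equation are attained exactly when they
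satisfy a family of inequalities is classical, see Lions \cite{Li}. Claudel
and Bayen \cite{CB} turned these compatibility conditions into convex
constraints on traffic data, and Li, Claudel, Piccoli and Work \cite{LCPW}
used them at junctions, for piecewise affine data and fluxes. Condition
\eqref{cap} below is of this kind. Closest to our convergence argument is the
work of Cardaliaguet and Souganidis \cite{CS}. They control a flux limiter at
a 1--1 junction with uniformly concave fluxes, and obtain convergence of the
densities from a representation formula and semiconcavity. Compactness of
attainable sets on a single half-line was studied by Ancona and Marson
\cite{AM}. We know of no proof of the theorem of \cite{ACCG} other than the
original one, which is still the reference in \cite{ACCG2}.

\subsection*{The Dirichlet problem approach}
The proof in \cite{ACCG} converts the limit of a sequence of flux traces into
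a boundary datum, solves the Dirichlet problem in the sense of \cite{BLN}, and
checks that the solution has the right trace. It draws on existence and
uniqueness for that problem, the normalization of boundary data of \cite{LF},
an $\LL^1$ stability estimate of Ancona and Marson, generalized
characteristics \cite{Daf}, and $\BV$ regularity in time of the flux. It ends
by showing that the integrals of the traces over all time intervals converge.
By itself this gives weak convergence. That suffices at the node, where
Helly's theorem applies, but at $x_j>0$ strong convergence needs a further
argument.

\subsection*{Our approach and main result}
Admissibility asks only that \emph{some} boundary datum produce the given
flux, and every solution satisfies the boundary condition whose datum is its
own trace. So the Dirichlet problem can be left out altogether. We show
instead that a $\BV$ function $g$ with values in $f(\Omega)$ is a flux trace
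on the arc $I_\ell$ if and only if
\[
  \int_0^t g(s)\,ds\le\Sigma_\ell(t)\qquad\forall\,t\in[0,T],
\]
where $\Sigma_\ell$ is an explicit function determined by $\overline u_\ell$
and $f$. This condition is evidently closed. Moreover, the flux at an interior
point is read off from a minimizer in the Lax--Hopf formula, so it converges
almost everywhere when $g$ converges. These two facts give the theorem.

The formula is not new. What we contribute is this reduction, together with a
brief derivation of the formula directly from the Lax inequality at jumps. We
use only Helly's theorem, dominated convergence, and the differentiation
theorems of Lebesgue and Rademacher. One clause in the definition of solution
in \cite{ACCG}, regarded there as redundant, needs care when $f$ is not
uniformly concave; see Remarks~\ref{rem:def} and~\ref{rem:bv}.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} characterizes the flux traces on a single arc.
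Section~\ref{sec:opt} proves the compactness theorem and deduces the existence
of optimal controls.

\section{Preliminaries}\label{sec:prel}

\subsection{Entropy solutions on an arc}
We fix $T>0$ and make the same assumption as in \cite{ACCG}:
\begin{itemize}
\item[\bf(A)] $f\in\mathbf C^1(\Omega)$ is strictly concave and
  $f(0)=f(\um)=0$.
\end{itemize}
Let $\theta$ be the maximum point of $f$, and set
$\lambda\doteq\max_\Omega|f'|$. Let $I$ be one of the two half-lines and let
$\overline u\in\LL^\infty(I;\Omega)$.

\begin{definition}\label{def:sol}
A \emph{solution} on $I$ is a function
$u\in\mathbf C([0,T];\LL^1_{\rm loc}(I;\Omega))$ with $u(0)=\overline u$ such
that:
\begin{itemize}
\item[(i)] for $t>0$, $u(t,\cdot)$ has one-sided limits at every point of $I$,
  and a limit $u(t,0)$ at $x=0$;
\item[(ii)] \eqref{cl} holds in distributions, and $u(t,x^-)\le u(t,x^+)$ for
  $t>0$, $x\in I$.
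\end{itemize}
Its \emph{flux trace} is $f(u(\cdot,0))$. On $I=(0,+\infty)$ we take
$u(t,\cdot)$ right continuous.
\end{definition}

\begin{remark}\label{rem:def}
Definition 2.1 of \cite{ACCG} has two more clauses. The first is the boundary
condition for a datum $k$. On $(0,+\infty)$ it says that, for a.e.\ $t$,
either $u(t,0)=\min\{k(t),\theta\}$, or $u(t,0)\ge\theta$ and
$f(u(t,0))\le f(\min\{k(t),\theta\})$. This always holds with $k=u(\cdot,0)$,
and likewise on $(-\infty,0)$. Since all the sets in \cite{ACCG} let $k$ range
over $\LL^\infty((0,T);\Omega)$, the clause imposes no restriction.

The second is $u(t)\in\BV_{\rm loc}(I)$, which \cite[Remark~2.3]{ACCG} treats
as a consequence of (ii). It is indeed automatic for uniformly concave $f$,
and then the two classes of solutions coincide. Under {\bf(A)} alone it is not
automatic \cite{AGG}, and it has to be omitted for the compactness theorem to
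hold. Both assertions are verified in Remark~\ref{rem:bv}.
\end{remark}

\subsection{The Lax--Hopf formula}
For $(\tau,\xi)\in\R^2$ and $t\in[0,T]$ set
\begin{equation}\label{Ldef}
  L(\tau,\xi)\doteq\max_{c\in\Omega}\{\tau f(c)-\xi c\},\qquad
  \Sigma(t)\doteq\inf_{y\in I}\Big\{L(t,-y)-\int_0^y\overline u\Big\}.
\end{equation}
Replacing $u(t,x)$ by $\um-u(t,-x)$ and $f$ by $f(\um-\cdot)$ exchanges the
two half-lines. It preserves {\bf(A)}, Definition~\ref{def:sol}, the flux
trace and $\Sigma$. We therefore take $I=(0,+\infty)$ for the rest of this
section.

The function $L$ is convex, Lipschitz and positively homogeneous. For $\tau>0$
the maximum in \eqref{Ldef} is attained at a single point $c(\tau,\xi)$. This
point is a continuous nonincreasing function of $\xi/\tau$, equal to $\theta$
at $\xi=0$. Hence $L$ is $\mathbf C^1$ on $\{\tau>0\}$, with
$\nabla L=(f(c),-c)$. Also,
\begin{equation}\label{Lflat}
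  L(\tau,\xi)=0\ \text{ if }\ \xi\ge\max\{\lambda\tau,0\},\qquad
  L(\tau,\xi)=-\xi\,\um\ \text{ if }\ \xi\le-\lambda\tau\le0 .
\end{equation}

Let $g\in\LL^\infty((0,T);f(\Omega))$. We parametrize the bottom and the side
of the strip $S\doteq[0,T]\times[0,+\infty)$, and the data on them, by a
single variable $\sigma\ge-T$:
\[
  Z_\sigma\doteq(-\sigma,0),\quad B_g(\sigma)\doteq\int_0^{-\sigma}g
  \quad\text{if }\sigma\le0;\qquad
  Z_\sigma\doteq(0,\sigma),\quad B_g(\sigma)\doteq-\int_0^{\sigma}\overline u
  \quad\text{if }\sigma\ge0 .
\]
For $P\in S$ define
\[
  \Phi_g(P,\sigma)\doteq B_g(\sigma)+L(P-Z_\sigma),\qquad
  N_g(P)\doteq\inf_{\sigma\ge-T}\Phi_g(P,\sigma).
\]
If $P=(t,x)$ with $t,x>0$, let $K(P)\subset(-t,x+\lambda t]$ be the compact
interval of those $\sigma$ for which $Z_\sigma$ lies in the cone
$\{(s,y):|x-y|\le\lambda(t-s)\}$. By \eqref{Lflat}, $\Phi_g(P,\cdot)$ is
nonincreasing to the left of $K(P)$ and nondecreasing to its right, so the
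infimum is attained in $K(P)$. Let $\sigma_g(P)$ be the largest minimizer in
$K(P)$, and set
\[
  u_g(P)\doteq c\big(P-Z_{\sigma_g(P)}\big),\qquad
  u_g(0,\cdot)\doteq\overline u .
\]
The function $N_g$ is Lipschitz on $S$, being a finite infimum of uniformly
Lipschitz functions. Since $0\le g\le f(\theta)$ and
$L(\tau,0)=\max\{\tau,0\}f(\theta)$, the minimum of $\Phi_g((t,0),\cdot)$ over
$\sigma\le0$ is attained at $\sigma=-t$. Thus
\begin{equation}\label{side}
  N_g(t,0)=\min\Big\{\int_0^tg,\ \Sigma(t)\Big\}.
\end{equation}

The next lemma combines the envelope argument \cite{Dan} with the monotonicity
argument of Lax \cite{La}.

\begin{lemma}\label{lem}
Let $g^\nu\to g$ in $\LL^1((0,T);f(\Omega))$, and let $P^\nu\to P=(t,x)$ in
$(0,T]\times I$.
\begin{itemize}
\item[(a)] If $\px N_g(P)$ exists, then
  $-\px N_g(P)=u_g(P)=\lim_\nu u_{g^\nu}(P^\nu)$.
\item[(b)] If $t<T$ and $\pt N_g(P)$ exists, then
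  $\pt N_g(P)=f(u_g(P))=\lim_\nu f(u_{g^\nu}(P^\nu))$.
\item[(c)] $\sigma_g(t,\cdot)$ is nondecreasing, and $u_g(t,\cdot)$ has
  one-sided limits with $u_g(t,x^-)\le u_g(t,x^+)=u_g(t,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma\in K(P)$ minimize $\Phi_g(P,\cdot)$. Then $\Phi_g(\cdot,\sigma)$
is $\mathbf C^1$ near $P$ and touches $N_g$ from above at $P$. So any partial
derivative of $N_g$ that exists at $P$ is the corresponding component of
$(f(c),-c)$, with $c=c(P-Z_\sigma)$. As
$\Phi_{g^\nu}(P^\nu,\cdot)\to\Phi_g(P,\cdot)$ uniformly, every cluster point
of the bounded sequence $\sigma_{g^\nu}(P^\nu)$ is such a minimizer. This
proves (a) and (b).

For $\sigma>-t$ the speed of the segment from $Z_\sigma$ to $P$ decreases with
$\sigma$, so $c(P-Z_\sigma)$ is nondecreasing in $\sigma$. Hence, for
$-t<\sigma'<\sigma$, the difference
$\Phi_g((t,x),\sigma)-\Phi_g((t,x),\sigma')$ is nonincreasing in $x$. Thus if
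$\sigma=\sigma_g(t,x)$ and $x'>x$, no $\sigma'<\sigma$ can be the largest
minimizer in $K(t,x')$, and $\sigma_g(t,\cdot)$ is nondecreasing. It is right
continuous because limits of minimizers are minimizers. The continuity and
monotonicity of $c$ now give (c).
\end{proof}

\subsection{Characterization of the flux traces}

\begin{proposition}\label{prop}
Let $g\in\LL^\infty((0,T);f(\Omega))$.
\begin{itemize}
\item[(i)] If $u$ is a solution with flux trace $g$, then $u=u_g$ and
\begin{equation}\label{cap}
  \int_0^tg(s)\,ds\le\Sigma(t)\qquad\forall\,t\in[0,T].
\end{equation}
\item[(ii)] If $g\in\BV([0,T])$ satisfies \eqref{cap}, then $u_g$ is a
  solution with flux trace $g$.
\end{itemize}
\end{proposition}

\begin{proof}
Steps 1 and 2 prove (i). Steps 3 and 4 prove (ii).
\medskip

\noindent{\bf 1.}
Integrate \eqref{cl} over $(0,t)\times(a,x)$ and let $a\to0$. The limits in
Definition~\ref{def:sol}(i) and dominated convergence give, at every point of
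$S$,
\[
  N(t,x)\doteq\int_0^tg(s)\,ds-\int_0^xu(t,y)\,dy
  =\int_0^tf(u(s,x))\,ds-\int_0^x\overline u(y)\,dy .
\]
So $N$ is Lipschitz, $N(Z_\sigma)=B_g(\sigma)$, and $\nabla N=(f(u),-u)$ a.e.
By the definition of $L$, $\nabla N\cdot(P-Z)\le L(P-Z)$ a.e., whence
$N(P)-N(Z)\le L(P-Z)$ for all $P,Z\in S$. Therefore $N\le N_g$. It remains to
show that $N_g\le N$, since then \eqref{cap} follows from \eqref{side}, and
$u=u_g$ from Lemma~\ref{lem}(a),(c).
\medskip

\noindent{\bf 2.}
Fix $P=(t,x)$ with $t,x>0$. For $0\le s\le t$ set
\[
  F(Z)\doteq N(Z)+L(P-Z),\qquad
  \Gamma_s\doteq\big(\{s\}\times[0,+\infty)\big)\cup\big([s,t]\times\{0\}\big),
  \qquad \mu(s)\doteq\min_{\Gamma_s}F .
\]
The minimum exists because $F(s,y)$ is nondecreasing in $y\ge x+\lambda t$,
and $\mu$ is Lipschitz because $F$ is. As $N_g(P)\le\mu(0)$ and
$\mu(t)\le F(P)=N(P)$, it suffices to prove that $\mu'\ge0$ a.e.

For each open interval $J\subset I$ with rational endpoints put
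$\phi_J(r)\doteq\inf_{y\in J}f(u(r,y))$. This function is measurable, as the
infimum may be taken over rational $y$. Let $s\in(0,t)$ be a point of
differentiability of $\mu$ and a Lebesgue point of every $\phi_J$. If $\mu(s)$
is attained on the side $y=0$, the minimum point also belongs to
$\Gamma_{s-h}$ for small $h>0$, so $\mu'(s)\ge0$. Otherwise it is attained at
some $(s,y)$ with $y>0$. Write $c=c(t-s,x-y)$. Minimality in $y$ gives
\[
  u(s,y^+)\le c\le u(s,y^-),
\]
so by the Lax inequality $u(s,\cdot)$ is continuous at $y$, with value $c$.
For $J\ni y$ and $h\downarrow0$,
\[
  \mu(s-h)-\mu(s)\le F(s-h,y)-F(s,y)
  \le-\int_{s-h}^s\phi_J(r)\,dr+hf(c)+o(h).
\]
Hence $\mu'(s)\ge\phi_J(s)-f(c)$, and the right side tends to $0$ as $J$
shrinks to $y$.
\medskip

\noindent{\bf 3.}
Now let $u=u_g$. By Lemma~\ref{lem}, $\nabla N_g=(f(u),-u)$ a.e., so
\eqref{cl} holds. The same lemma gives the one-sided limits and the Lax
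inequality in $I$. With $g^\nu=g$ it also gives $u(t^\nu,\cdot)\to u(t,\cdot)$
a.e.\ whenever $t^\nu\to t>0$. For continuity at $t=0$, let $x>0$ be a
Lebesgue point of $\overline u$. As $t\downarrow0$,
\[
  \Phi_g((t,x),x-tv)=B_g(x)+t\big[\overline u(x)\,v+L(1,v)\big]+o(t)
\]
uniformly for bounded $v$. So every cluster point $v$ of the bounded family
$(x-\sigma_g(t,x))/t$ minimizes the bracket over $\R$, that is,
$c(1,v)=\overline u(x)$. Hence $u(t,x)\to\overline u(x)$, and
$u\in\mathbf C([0,T];\LL^1_{\rm loc})$ by dominated convergence.
\medskip

\noindent{\bf 4.}
Fix $t>0$ and let $x\downarrow0$. By monotonicity, $\sigma_g(t,x)$ has a limit
$\sigma_0\ge-t$. If $\sigma_0>-t$, then
$u(t,x)\to c\big((t,0)-Z_{\sigma_0}\big)$. If $\sigma_0=-t$, then for small
$x$ the minimum point is $(s_x,0)$, with $0<s_x<t$ and $s_x\to t$. In this
case $u(t,x)\le\theta$, and minimality of $\int_0^sg+L(t-s,x)$ at $s=s_x$
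gives
\begin{equation}\label{foc}
  g(s_x^-)\le f(u(t,x))\le g(s_x^+).
\end{equation}
Both bounds tend to $g(t^-)$, and $f$ is strictly increasing on $[0,\theta]$,
so again $u(t,x)$ converges. Thus $u$ is a solution. Finally,
Lemma~\ref{lem}(b) gives $N_g(t,x)-N_g(0,x)=\int_0^tf(u(s,x))\,ds$. Letting
$x\downarrow0$ and using \eqref{side} and \eqref{cap}, we get
$\int_0^tg=\int_0^tf(u(s,0))\,ds$ for all $t$. So the flux trace of $u$
is $g$.
\end{proof}

\section{Optimization problems}\label{sec:opt}

\subsection{General setting}
Fix $\overline u_\ell\in\LL^\infty(I_\ell;\Omega)$ for
$\ell\in\mathcal I\cup\mathcal O$, and let $\Sigma_\ell$ be given by
\eqref{Ldef}. Fix also $M>0$ and
$x^{\mathcal O}=(x_j)_{j\in\mathcal O}\in[0,+\infty)^n$. We write $\tv$ for
the essential variation on $(0,T)$.

Let $\mathcal U^M$ be the set of pairs $(A,\gamma)$ that satisfy
\eqref{markov} a.e.\ and
\begin{equation}\label{tv}
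  \tv\{a_{ji}\}\le M,\qquad\tv\{\gamma_i\}\le M
  \qquad\forall\,i\in\mathcal I,\ j\in\mathcal O,
\end{equation}
and for which there are solutions $u_\ell$ satisfying \eqref{node}. These
solutions are unique by Proposition~\ref{prop}(i), and we denote them by
$u_\ell(\cdot,\cdot\,;A,\gamma)$. The sets of flux traces are
\[
  \mathcal D^M\doteq\big\{\gamma:(A,\gamma)\in\mathcal U^M\big\},\qquad
  \mathcal G^M_{x^{\mathcal O}}\doteq
  \big\{q(A,\gamma):(A,\gamma)\in\mathcal U^M\big\},
\]
where
$q(A,\gamma)\doteq\big(f(u_j(\cdot,x_j;A,\gamma))\big)_{j\in\mathcal O}$.

\subsection{Compactness of the flux traces}

\begin{theorem}\label{thm}
Under assumption {\bf(A)}, the set $\mathcal U^M$ is compact in $\LL^1$ and
$q:\mathcal U^M\to\LL^1((0,T);\R^n)$ is continuous. In particular,
$\mathcal D^M$ is compact in $\LL^1((0,T);\R^m)$ and
$\mathcal G^M_{x^{\mathcal O}}$ is compact in $\LL^1((0,T);\R^n)$.
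\end{theorem}

\begin{proof}
{\bf 1.}
Under \eqref{tv}, all the functions $g_\ell$ in \eqref{node} are $\BV$. So by
Proposition~\ref{prop}, $\mathcal U^M$ consists exactly of the pairs that
satisfy \eqref{markov}, \eqref{tv} and
\begin{equation}\label{explicit}
  0\le g_\ell\le f(\theta)\ \text{ a.e.},\qquad
  \int_0^tg_\ell\le\Sigma_\ell(t)\quad\forall\,t\in[0,T],
  \qquad\ell\in\mathcal I\cup\mathcal O .
\end{equation}
By Helly's theorem, any sequence in $\mathcal U^M$ has a subsequence that
converges a.e.\ and in $\LL^1$ to a pair satisfying \eqref{tv}. Conditions
\eqref{markov} and \eqref{explicit} pass to the limit. Hence $\mathcal U^M$ is
compact.
\medskip

\noindent{\bf 2.}
Let $(A^\nu,\gamma^\nu)\to(A,\gamma)$ in $\mathcal U^M$. Then
$g^\nu_j\to g_j$ in $\LL^1$, which settles the components of $q$ with $x_j=0$.
If $x_j>0$, the Lipschitz function $N_{g_j}(\cdot,x_j)$ is differentiable at
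a.e.\ $t$. At such $t$, Lemma~\ref{lem}(b) gives
\[
  f\big(u_{g_j^\nu}(t,x_j)\big)\longrightarrow f\big(u_{g_j}(t,x_j)\big).
\]
By Proposition~\ref{prop}(i) and dominated convergence,
$q(A^\nu,\gamma^\nu)\to q(A,\gamma)$ in $\LL^1$. Thus $\mathcal D^M$ and
$\mathcal G^M_{x^{\mathcal O}}$ are continuous images of a compact set.
\end{proof}

\begin{remark}\label{rem:bv}
We return to the clause $u(t)\in\BV_{\rm loc}(I)$; nothing above depends on
this remark. The quantity $f'(u_g(P))$ is the speed of the segment from
$Z_{\sigma_g(P)}$ to $P$, truncated to the interval $f'(\Omega)$. Since
$\sigma_g(t,\cdot)$ is monotone, $f'(u_g(t,\cdot))\in\BV_{\rm loc}(I)$. So if
$f$ is uniformly concave, meaning that $(f')^{-1}$ is Lipschitz, every
solution satisfies the clause.

For other fluxes, imposing the clause can destroy compactness. We use a
continuous oscillating solution, in the spirit of \cite{CJ}. Let $m=n=1$ and
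$f(u)=4u+1-(u-1)^4$, with $\um$ the positive zero of $f$. Take
$\overline u_1\equiv\theta=2$, so that any constant inflow in $(0,f(\theta))$
is realized on $I_1$ by one shock. Take $\overline u_2=1+\varphi$, where
$\varphi(y)=y\sin(1/y)$ on $(0,1/\pi)$ and $\varphi=0$ elsewhere on $\R$. As
$f'(1+\varphi)=4-4\varphi^3$ is Lipschitz, for small $T$ the characteristics
do not cross. They define a continuous solution $w$ on $I_2$ with flux trace
$f(1)=5$. The profile $w(t,\cdot)$ is locally Lipschitz for $x\ne4t$, and has
infinite variation near $x=4t$.

Now let $g\equiv f(1-\varepsilon)$ with $0<\varepsilon<1$. It satisfies
\eqref{cap} because $g<5$. The sign of $\sigma_g(t,\cdot)$ splits $I_2$ into
at most three intervals. Where $\sigma_g<0$, we have $u_g=1-\varepsilon$ by
\eqref{foc}. Where $\sigma_g=0$, $u_g=c(t,x)$ is monotone in $x$. Where
$\sigma_g>0$, we have $u_g=w$, because $\Phi_g\le\Phi_5$ with equality for
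$\sigma\ge0$. The segment of speed $f'(1-\varepsilon)$ gives
$N_g(t,4t)\le(1-\varepsilon^4)t<t=N_5(t,4t)$, so the first interval contains a
neighborhood of $4t$. Hence $u_g(t)\in\BV_{\rm loc}$ for all $t>0$. With the
clause imposed, $\mathcal D^M$ would contain the constants $f(1-\varepsilon)$
but, by uniqueness, not their limit $5$.
\end{remark}

\subsection{Existence of optimal controls}
For completeness we recall how the existence results of \cite{ACCG} on
$\mathcal U^M$ follow. Given a continuous $\mathcal J:\R^{m+n}\to\R$, set for
$p=(A,\gamma)\in\mathcal U^M$
\[
  E(p)\doteq\int_0^T\mathcal J\big(\gamma(t),q(p)(t)\big)\,dt,\qquad
  V(p)\doteq\sum_{i\in\mathcal I}\tv\{\gamma_i\}.
\]

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] $E$ attains its maximum on $\mathcal U^M$.
\item[(ii)] $V$ attains its minimum on the set of maximizers of $E$.
\item[(iii)] For $\delta>0$, $E-\delta V$ has a maximizer $p^\delta$ in
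  $\mathcal U^M$. As $\delta\to0$, $\max(E-\delta V)\to\max E$, and every
  cluster point of $p^\delta$ solves the problem in \textup{(ii)}.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\Sigma_\ell\ge0$, the set $\mathcal U^M$ contains $(A,0)$ for every
constant $A$ satisfying \eqref{markov}. By Theorem~\ref{thm} it is compact and
$E$ is continuous on it, while $V$ is lower semicontinuous and bounded by
$mM$. This gives (i), (ii) and the existence of $p^\delta$. If $p^*$ solves
the problem in (ii), then
\[
  0\le E(p^*)-E(p^\delta)\le\delta\big(V(p^*)-V(p^\delta)\big).
\]
So $E(p^\delta)\to\max E$ and $V(p^\delta)\le V(p^*)$, and (iii) follows.
\end{proof}

\end{document}
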